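\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
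\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oline}{\overline}

\title[$L^p$ versus $L^\infty$]
{A short proof of the $L^p$ versus $L^\infty$ bound on wavefront real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kr\"otz, Sayag and Schlichtkrull which bounds
$L^p$-norms of eigenfunctions on a wavefront real spherical space by Sobolev sup-norms,
uniformly in the eigenvalue. An inequality for functions of one variable takes the place of
the constant term approximation. The application to lattice counting is shortened as well.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect1}

Let $Z=G/H$ be a homogeneous space for a real reductive group $G$, equipped with an invariant
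measure. If the volume of $Z$ is infinite, then the supremum of an integrable function says
nothing about the size of its integral. This note concerns a class of functions for which it does,
once finitely many derivatives are taken into account. Estimates of this kind are the analytic
input for the spectral approach to lattice counting on $Z$, see \cite{DRS} and \cite{KSS2}.

By an {\it eigenfunction} we mean a smooth function on $Z$ on which the center $\Zc(\gf)$ of the
enveloping algebra $\U(\gf)$ acts by a character. We write $\|f\|_{p;k}$ for the Sobolev norm
formed from the $L^p$-norms of the left derivatives of $f$ of order at most $k$. Suppose that $Z$
is a unimodular real spherical space of wavefront type, and let $1\leq p'<p<\infty$. The main result
of Kr\"otz, Sayag and Schlichtkrull in \cite{KSS3} (see (1.3) and Section 7 there) is that there
exist $l$ and $C$ with
\begin{equation}\label{main}
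\|f\|_p\leq C\,\|f\|_{\infty;l}\qquad\text{for all eigenfunctions } f\in L^{p'}(Z)\,.
\end{equation}
The point is that neither $l$ nor $C$ depends on the eigenvalue.

The proof in \cite{KSS3} is carried out in real rank one and then adapted to higher rank. It rests
on a uniform version of the constant term approximation of \cite{DKS}, which involves the boundary
degenerations of $Z$, systems of differential equations, and norm estimates for spectral
projections. It also needs a subdivision of the compression cone, integral inequalities in polar
coordinates, and an expansion in $K$-types.

Our purpose is to prove (\ref{main}) without these tools, in all ranks at once (Theorem
\ref{thm main}). The order $l$ that we obtain depends on $Z$ alone. From the theory of real
spherical spaces we quote only the structure theory, the polar decomposition and the volume growth.

The idea is as follows. Along each edge of the Weyl chamber an eigenfunction satisfies a scalar
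ordinary differential equation with constant coefficients, up to a remainder which decays faster
than the function and its derivatives. We factor this equation and apply to each factor the
inequality
\begin{equation}\label{key}
\sup_{\tau\geq0}|\phi(\tau)|\leq|\phi(0)|+\int_0^\infty|\phi'(\tau)-\lambda\phi(\tau)|\,d\tau\,,
\end{equation}
which holds for every {\it bounded} $C^1$-function $\phi$ and every $\lambda\in\C$. Its hypothesis is
qualitative, and this is all that $f\in L^{p'}(Z)$ is needed for. Its constant does not depend on
$\lambda$, so there is no need to locate or separate exponents. Starting from the trivial bound by
the supremum, we gain a fixed amount of decay at each step, and a fixed number of steps gives
(\ref{main}).

The ingredients have a history. Improving a bound one edge at a time is the method of Wallach
\cite{W}, 4.3.5. It was adapted to spherical spaces in \cite{KSS1}, Thm.~3.2, for a fixed
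representation, and Lemma \ref{gain} below is the key step of that adaptation. Scalar equations
derived from $\Zc(\gf)$, with each linear factor integrated either from $0$ or from $\infty$, were
used for translates of horospheres by Burger \cite{Bu} and, for general groups, by Edwards
\cite{Ed}. Trading powers of the eigenvalue for derivatives is a device of \cite{KSS3}. Our
contribution is the observation that these can be combined, by way of (\ref{key}), so that no
asymptotic expansion is required.

The proof of (\ref{main}) occupies Sections \ref{Sect2}--\ref{Sect4}. In Section \ref{Sect5} we
deduce the error term for the lattice count, without appeal to Weyl's law or to Eisenstein series.

\section{Real spherical spaces}\label{Sect2}

German letters denote Lie algebras. The real reductive group $G$ is a finite cover of an open
subgroup of the real points of a connected complex reductive group. The subgroup $H$ is closed, has
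finitely many components, and $\hf$ is algebraic. We assume that $Z=G/H$ is unimodular and {\it real
spherical}, and we fix a minimal parabolic subgroup $P=MAN$ such that $PH$ is open.

\subsection{Wavefront spaces}
The local structure theorem \cite{KKS} provides a parabolic subgroup $Q=LU\supset P$ with $QH=PH$,
such that $\hf$ contains the sum $\lf_{\rm n}$ of the non-compact simple ideals of $\lf$. We take
$A\subset L$ and put $A_H=A\cap H$ and $\rho=\frac12\operatorname{tr}\ad_\uf\in\af^*$. Let $\Sigma^+$
be the set of roots of $\af$ in $\nf$, and let $A^-=\exp\af^-$ be the closed negative chamber. Then
\begin{equation}\label{contract}
\Ad(a)|_\pf \text{ is uniformly bounded for } a\in A^-.
\end{equation}

The space $Z$ is {\it wavefront} if its compression cone is the image of $\af^-$ in $\af/\af_H$. We
assume this from now on. It is used through the following two facts.\footnote{They are proved in
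the references for algebraic $G$ and $H$. The present setting differs from that one by finite
coverings, which affect neither statement.}

\begin{itemize}
\item {\it Polar decomposition} (\cite{KKSS1}, Sect.~5; \cite{KKSS2}, Sect.~2.1). There are a compact
set $\Omega\subset G$ and a finite set $\W\subset Z$, whose points are fixed by $A_H$ and have open
$P$-orbits, such that
\begin{equation}\label{polar}
Z=\Omega A^-\cdot\W\,.
\end{equation}
\item {\it Volume growth} (\cite{KKSS2}, Prop.~4.3). For each compact neighborhood $B$ of $\one$ in $G$,
\begin{equation}\label{volume}
\vol_Z(Ba\cdot\sw)\asymp a^{-2\rho}\qquad(a\in A^-,\ \sw\in\W)\,.
\end{equation}
\end{itemize}

\subsection{Sobolev norms}
For $Y\in\gf$ let $L_Yf(z)=\frac{d}{ds}\big|_{s=0}f(\exp(-sY)\cdot z)$, and extend $L$ to $\U(\gf)$.
With $u$ running through a fixed basis of the elements of degree at most $k$ in $\U(\gf)$, we set
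$$|f|_k(z)=\sum_u|L_uf(z)|\,,\qquad \|f\|_{p;k}=\big\|\,|f|_k\,\big\|_p\,.$$
Translations by elements of a compact subset of $G$ are uniformly bounded for each of these norms.
In \cite{KSS3} the norms are built from powers of a Laplace element instead. By interior elliptic
estimates on $G$, the two families dominate each other up to a fixed shift of the order, so this
makes no difference to (\ref{main}).

We also recall the invariant Sobolev lemma (\cite{B}, Sect.~3.4; \cite{KS}, Lemma 4.2). For
$1\leq p<\infty$, $k>\dim G/p$ and $B$ as above, it states that
\begin{equation}\label{sobolev}
|f(z)|\leq C\vol_Z(Bz)^{-1/p}\,\|f\|_{p;k}\qquad(f\in C^\infty(Z),\ z\in Z)\,.
\end{equation}

\subsection{Coordinates on the chamber}
Let $X_1,X_2,\ldots$ be the basis of $\af\cap[\gf,\gf]$ dual to the simple roots. For each $j$ we put
$$\nf_j=\bigoplus_{\alpha(X_j)>0}\gf^{\alpha}\,,\qquad
\oline\nf_j=\bigoplus_{\alpha(X_j)>0}\gf^{-\alpha}\,,\qquad r_j=2\rho(X_j)\,.$$
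The $r_j$ are non-negative integers, and we number the $X_j$ so that $r_j\geq1$ exactly for $j\leq n$.
Write $r=(r_1,\ldots,r_n)$ and
$$a_t=\exp(-t_1X_1-\ldots-t_nX_n)\in A^-\qquad(t\in\R_{\geq0}^n)\,,$$
so that $a_t^{-2\rho}=e^{r\cdot t}$. The remaining directions of $\af^-$ can be ignored:

\begin{lemma}\label{cover}
Suppose that $L^{p'}(Z)$ contains an eigenfunction $f\neq0$, for some $1\leq p'<\infty$. If
$B\subset G$ contains $\Omega\,\{a_t\mid t\in[0,1]^n\}$, then
$$Z=\bigcup_{\sw\in\W}\ \bigcup_{t\in\N_0^n}Ba_t\cdot\sw\,.$$
\end{lemma}

\begin{proof}
Let $\af_G$ be the intersection of $\af$ with the center of $\gf$. Then
$\af^-=\af_G-\sum_j\R_{\geq0}X_j$. By (\ref{polar}) it suffices to show that $\hf$ contains $\af_G$
and the $X_j$ with $j>n$.

If $r_j=0$, then $X_j$ centralizes $\uf$. Hence $\nf_j$ and $\oline\nf_j$ consist of root spaces of
$\lf$, and lie in $\lf_{\rm n}\subset\hf$. They generate a non-zero ideal of $\gf$, which must be the
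simple ideal containing $X_j$. Thus $X_j\in\hf$.

Since $\af_G\subset\Zc(\gf)$, the group $A_G=\exp\af_G$ acts on $f$ by a character. This character is
unitary because $A_G$ preserves $\|f\|_{p'}$. So $|f|^{p'}$ is integrable and $A_G$-invariant. As
$\af_G+\hf$ is algebraic, $A_GH$ is closed, and the vector group $A_G/(A_G\cap H)$ acts properly on
$Z$. If this group were non-trivial, every compact subset of $Z$ would have infinitely many disjoint
translates under it, forcing $f=0$.
\end{proof}

\section{Differential equations along the edges}\label{Sect3}

\subsection{The equation and its remainder}
We fix an index $j\leq n$.

\begin{lemma}\label{integral}
There exist $d\geq 1$ and $c_1,\ldots,c_d\in\Zc(\gf)$ such that
$$D:=X_j^d+c_1X_j^{d-1}+\ldots+c_d\in\oline\nf_j\,\U(\gf)\,.$$
\end{lemma}

\begin{proof}
Let $\lf_j$ be the centralizer of $X_j$, so that $\gf=\oline\nf_j\oplus\lf_j\oplus\nf_j$. The
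Harish-Chandra homomorphism $\gamma:\Zc(\gf)\to\Zc(\lf_j)$ satisfies
$c-\gamma(c)\in\oline\nf_j\,\U(\gf)$, and $\Zc(\lf_j)$ is a finitely generated module over its image.
Indeed, up to a $\rho$-shift, $\gamma$ is the inclusion of the polynomial invariants of a Weyl group
in those of a subgroup (see \cite{W}, Sects.~3.2 and 3.7). Therefore $X_j\in\Zc(\lf_j)$ satisfies an
equation $X_j^d+\sum_i\gamma(c_i)X_j^{d-i}=0$, and then $D=\sum_i(c_i-\gamma(c_i))X_j^{d-i}$.
\end{proof}

\begin{lemma}\label{gain}
For each $D\in\oline\nf_j\,\U(\gf)$ there exist $m\in\N$ and $C>0$ such that
$$|L_Df(a_t\cdot\sw)|\leq Ce^{-t_j}\,|f|_m(a_t\cdot\sw)
\qquad(f\in C^\infty(Z),\ t\in\R^n_{\geq0},\ \sw\in\W)\,.$$
\end{lemma}

\begin{proof}
We may assume that $D=Yu$ with $u\in\U(\gf)$, $Y\in\gf^{-\alpha}$ and $\alpha(X_j)\geq1$. Since
$P\cdot\sw$ is open, we can write $Y=Y'+Y''$ with $Y'\in\pf$ and $Y''$ in the isotropy algebra of
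$\sw$. For $a=a_t$ this gives
$$Y=a^\alpha\Ad(a)Y'+a^\alpha\Ad(a)Y''.$$
The second term lies in the isotropy algebra of $a\cdot\sw$, so it does not contribute to
$L_Y(L_uf)(a\cdot\sw)$. In the first, $a^\alpha\leq e^{-t_j}$, and $\Ad(a)Y'$ is bounded by
(\ref{contract}).
\end{proof}

\subsection{An inequality in one variable}
For a function $\phi$ on $[0,\infty[$ and $s\in\R$ we put
$[\phi]_s=\sup_{\tau\geq0}e^{s\tau}|\phi(\tau)|$.

\begin{lemma}\label{ode}
Let $d\geq 1$ and $\e>0$. There exists $C=C(d,\e)$ with the following property. Let
$\Pi(x)=x^d+b_1x^{d-1}+\ldots+b_d$ be a complex polynomial and put $\Lambda=1+\sum_i|b_i|$. Let
$s\in\R$, and let $\phi\in C^\infty([0,\infty[)$ satisfy $[\phi^{(k)}]_{s+\e}<\infty$ for all $k$. Then
$$[\phi]_s\leq C\Big(\Lambda^d\max_{k<d}|\phi^{(k)}(0)|
+\big[\Pi(\tfrac{d}{d\tau})\phi\big]_{s+\e}\Big)\,.$$
\end{lemma}

\begin{proof}
We first prove (\ref{key}). Let $\phi$ be bounded and $C^1$, and assume that $\psi=\phi'-\lambda\phi$
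is integrable. We have $(e^{-\lambda\tau}\phi)'=e^{-\lambda\tau}\psi$, and if $\re\lambda>0$ then
$e^{-\lambda\tau}\phi(\tau)\to0$ as $\tau\to\infty$. Hence
$$\phi(\tau)=\begin{cases}
e^{\lambda\tau}\phi(0)+\int_0^\tau e^{\lambda(\tau-\sigma)}\psi(\sigma)\,d\sigma&\text{if }\re\lambda\leq0,\\[4pt]
-\int_\tau^\infty e^{\lambda(\tau-\sigma)}\psi(\sigma)\,d\sigma&\text{if }\re\lambda>0.
\end{cases}$$
All the exponentials here have modulus at most $1$, and (\ref{key}) follows.

Now let $\phi$ be as in the lemma, and let $\lambda_1,\ldots,\lambda_d$ be the roots of $\Pi$. Put
$$\phi_0=\phi\,,\qquad\phi_i=\phi_{i-1}'-\lambda_i\phi_{i-1}\,,\qquad s_i=s+i\e/d\,.$$
For $1\leq i\leq d$ the function $e^{s_{i-1}\tau}\phi_{i-1}(\tau)$ is bounded by hypothesis. Applying
(\ref{key}) to it, with $\lambda=\lambda_i+s_{i-1}$, we get
$$[\phi_{i-1}]_{s_{i-1}}\leq|\phi_{i-1}(0)|+\int_0^\infty e^{s_{i-1}\tau}|\phi_i(\tau)|\,d\tau
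\leq|\phi_{i-1}(0)|+\frac d\e\,[\phi_i]_{s_i}\,.$$
We chain these $d$ inequalities. At the end, $\phi_d=\Pi(\frac d{d\tau})\phi$ and $s_d=s+\e$. Finally,
all roots satisfy $|\lambda_i|\leq\Lambda$, and so $|\phi_i(0)|\leq(2\Lambda)^d\max_{k<d}|\phi^{(k)}(0)|$
for $i<d$.
\end{proof}

\section{$L^p$ versus $L^\infty$}\label{Sect4}

\begin{theorem}\label{thm main}
Let $Z$ be a unimodular real spherical space of wavefront type. There exists $l=l(Z)\in\N_0$, and for
all $1\leq p'<p<\infty$ a constant $C=C(Z,p,p')$, such that
$$\|f\|_p\leq C\,\|f\|_{\infty;l}$$
for every eigenfunction $f\in L^{p'}(Z)$.
\end{theorem}

We begin by specifying $l$. For each $j\leq n$ take $d$, $c_i$ and $D$ from Lemma \ref{integral}.
Choose one number $m$ such that, for every $j$, Lemma \ref{gain} holds for $D$ and
$m\geq d(1+\max_i\deg c_i)$. Writing $|\nu|=\nu_1+\ldots+\nu_n$ for $\nu\in\N_0^n$, we set
$$l=m|r|\,.$$

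Fix $q$ with $p'<q<p$. Let $\E$ be the set of those eigenfunctions, with arbitrary eigenvalue, all of
whose derivatives $L_uf$ lie in $L^{p'}(Z)$. It is stable under $\U(\gf)$ and under $G$. In the rest
of this section $C$ denotes constants which may depend on $Z,p',q,p$, but not on $f$ or its eigenvalue.

\subsection{Pointwise decay}

\begin{prop}\label{decay}
Let $\nu\in\N_0^n$ with $\nu_j\leq r_j$ for all $j$. Then
\begin{equation}\label{Enu}
|f(a_t\cdot\sw)|\leq C\,\|f\|_{\infty;m|\nu|}\;e^{-\nu\cdot t/q}
\qquad(f\in\E,\ t\in\R_{\geq0}^n,\ \sw\in\W)\,.
\end{equation}
\end{prop}

\begin{proof}
For $\nu=0$ this is trivial. We assume (\ref{Enu}) for some $\nu$ with $\nu_j<r_j$, and prove it for
$\nu+e_j$, where $e_j$ is the $j$-th unit vector. Let $f\in\E$ have the eigenvalue
$\chi:\Zc(\gf)\to\C$, and put $F=\|f\|_{\infty;m|\nu|+m}$. The induction hypothesis, applied to the
derivatives of $f$, gives
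\begin{equation}\label{hyp}
|f|_m(a_t\cdot\sw)\leq CFe^{-\nu\cdot t/q}\,.
\end{equation}
Write $t=t'+\tau e_j$ with $t'_j=0$. For fixed $t'$ and $\sw$ consider $\phi(\tau)=f(a_t\cdot\sw)$, so
that $\phi^{(k)}(\tau)=L_{X_j}^kf(a_t\cdot\sw)$. We shall apply Lemma \ref{ode} with
$$\Pi(x)=x^d+\chi(c_1)x^{d-1}+\ldots+\chi(c_d)\,,\qquad s=\frac{\nu_j+1}q\,,\qquad
\e=\frac1{p'}-\frac1q\,.$$
Note that $s+\e=\nu_j/q+1/p'$, and hence
\begin{equation}\label{room}
s+\e\leq r_j/p'\qquad\text{and}\qquad s+\e\leq\nu_j/q+1\,.
\end{equation}

{\it The hypothesis.} By (\ref{sobolev}) and (\ref{volume}), each $\phi^{(k)}(\tau)$ is
$O(e^{-r_j\tau/p'})$. The implied constant depends on $f$, but this does not matter: by (\ref{room})
we have $[\phi^{(k)}]_{s+\e}<\infty$, which is all that is required.

{\it The remainder.} We have $\Pi(\frac d{d\tau})\phi(\tau)=L_Df(a_t\cdot\sw)$. By Lemma \ref{gain}
and (\ref{hyp}), the modulus of this is at most $CFe^{-\nu\cdot t'/q}e^{-(\nu_j/q+1)\tau}$. With
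(\ref{room}) we obtain
$$\big[\Pi(\tfrac d{d\tau})\phi\big]_{s+\e}\leq CFe^{-\nu\cdot t'/q}\,.$$

{\it The initial values.} Since $\chi(c_i)f=L_{c_i}f$, the number $\Lambda=1+\sum_i|\chi(c_i)|$
satisfies
$$\Lambda\,|f|_k=|f|_k+\sum_i|L_{c_i}f|_k\leq C\,|f|_{k+\max_i\deg c_i}\qquad(k\leq m)$$
pointwise on $Z$. Using this $d$ times, and then (\ref{hyp}), we obtain
$$\Lambda^d\max_{k<d}|\phi^{(k)}(0)|\leq C\,|f|_m(a_{t'}\cdot\sw)\leq CFe^{-\nu\cdot t'/q}\,.$$

Lemma \ref{ode} now yields
$|\phi(\tau)|\leq CFe^{-\nu\cdot t'/q}e^{-s\tau}=CFe^{-(\nu+e_j)\cdot t/q}$, which is (\ref{Enu}) for
$\nu+e_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
Let $B$ be a compact neighborhood of $\one$ which is large enough for Lemma \ref{cover}. For $f\in\E$
we apply Proposition \ref{decay}, with $\nu=r$, to the translates of $f$ and get
\begin{equation}\label{pointwise}
|f(ga_t\cdot\sw)|\leq C\,\|f\|_{\infty;l}\;e^{-r\cdot t/q}\qquad(g\in B,\ t\in\R_{\geq0}^n,\ \sw\in\W)\,.
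\end{equation}
This bound extends to every eigenfunction $f\in L^{p'}(Z)$. Indeed, let $\psi_i\geq0$ be a smooth
approximate identity on $G$ with shrinking supports. Then $\psi_i*f\in\E$, we have
$\|\psi_i*f\|_{\infty;l}\leq C\|f\|_{\infty;l}$, and $\psi_i*f\to f$ pointwise.

We may assume that $f\neq0$. Then Lemma \ref{cover}, (\ref{volume}) and (\ref{pointwise}) give
$$\|f\|_p^p\leq\sum_{\sw\in\W}\sum_{t\in\N_0^n}\vol_Z(Ba_t\cdot\sw)\sup_{Ba_t\cdot\sw}|f|^p
\leq C\,\|f\|_{\infty;l}^p\sum_{t\in\N_0^n}e^{(1-p/q)\,r\cdot t}\,.$$
The last sum converges, since $p>q$ and $r_j\geq1$ for $j\leq n$. \qed

\section{Counting with error terms}\label{Sect5}

For an irreducible unitary representation $(\pi,\Hc)$, a smooth vector $v$ and an $H$-fixed
distribution vector $\eta$, the matrix coefficient $m_{v,\eta}(gH)=\eta(\pi(g)^{-1}v)$ is an
eigenfunction. Theorem \ref{thm main} thus contains the estimate called Hypothesis B in \cite{KSS3},
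from which an error term for the lattice count is derived there. We give a direct derivation.

The setting is that of \cite{KSS3}, Thm.~5.6:
\begin{itemize}
\item $G$ is algebraic and semisimple without compact factors, $H$ is algebraic and reductive, and $Z$
is wavefront.
\item $\Gamma<G$ is an irreducible arithmetic lattice, and $H/\Gamma_H$ is compact, where
$\Gamma_H=\Gamma\cap H$. Both $Y=G/\Gamma$ and $H/\Gamma_H$ are given volume $1$.
\item $B_R=\{gH\mid\|g\|<R\}$ is the intrinsic ball, of volume $|B_R|$. Here $K$ is a maximal compact
subgroup whose Cartan involution preserves $H$, and $\|g\|$ is the distance from $K$ to $gK$ in $G/K$.
\end{itemize}
The error to be estimated is
$$\err(R,\Gamma)=\|F_R-1\|_{L^1(Y)}\,,\qquad
F_R(g\Gamma)=\frac1{|B_R|}\sum_{\gamma\in\Gamma/\Gamma_H}\one_{B_R}(g\gamma H)\,.$$

We take two facts from \cite{KSS2}. By Lemmas 2.1 and 2.2 there, there is a constant $c$ such that
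\begin{equation}\label{balls}
gB_R\subset B_{R+\e}\quad\text{and}\quad|B_{R+\e}|\leq e^{c\e}|B_R|\qquad(R\geq1,\ \|g\|<\e)\,.
\end{equation}
By Lemmas 6.2 and 6.3 there, the exponent $p_H(\Gamma)$ is finite and has the following property. If
$p'>p_H(\Gamma)$, and $\pi$ is a non-trivial irreducible representation in the support of $L^2(Y)$,
then $m_{v,\eta}\in L^{p'}(Z)$ for all $K$-fixed $v$ and $H$-fixed $\eta$.

\begin{theorem}\label{thm count}
Let $l$ be as in Theorem \ref{thm main}, and let $k$ be the least integer greater than
$\frac12\dim G$. For each $p>p_H(\Gamma)$ there exists $C>0$ such that
$$\err(R,\Gamma)\leq C\,|B_R|^{-\frac1{(k+l+1)p}}\qquad(R\geq1)\,.$$
\end{theorem}

In a unitary representation we write $\|v\|_k$ for the Hilbert Sobolev norm of order $k$ and
$\|\eta\|_{-k}$ for the dual norm. The next lemma is a uniform version of the boundedness of matrix
coefficients proved in \cite{KKSS2}. A similar integration by parts is used in \cite{Ed2}, Sect.~3.

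\begin{lemma}\label{bounded}
There exists $C>0$ such that $\|m_{v,\eta}\|_\infty\leq C\|\eta\|_{-k}\|v\|_k$ for all unitary
representations $\pi$, all smooth vectors $v$ and all $H$-fixed distribution vectors $\eta$.
\end{lemma}

\begin{proof}
Let $z=\omega a\cdot\sw$ as in (\ref{polar}), and put $v'=\pi(\omega a)^{-1}v$. Let $H_\sw$ be the
stabilizer of $\sw$, and fix $\psi\in C_c^\infty(H_\sw)$ with integral $1$. Then
$$|m_{v,\eta}(z)|=|m_{\pi(\psi)v',\eta}(\sw)|\leq C\|\eta\|_{-k}\|\pi(\psi)v'\|_k\,.$$
For $u\in\U(\gf)$ of degree at most $k$ we have
$$\pi(u)\pi(\psi)v'=\int_{H_\sw}\psi(h)\,\pi(h)\,\pi(\Ad(h)^{-1}u)v'\,dh\,.$$
Since $\gf=\hf_\sw+\pf$, we can write $\Ad(h)^{-1}u=\sum_i\beta_i(h)u_i'u_i''$ with smooth functions
$\beta_i$ and with $u_i'\in\U(\hf_\sw)$, $u_i''\in\U(\pf)$ of degree at most $k$. Integration by parts
moves $u_i'$ onto $\beta_i\psi$. The norm of the integral is therefore at most
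$$C\sum_i\|\pi(u_i'')v'\|=C\sum_i\|\pi(\Ad(\omega a)u_i'')v\|\,,$$
and by (\ref{contract}) this is at most $C\|v\|_k$.
\end{proof}

For a function $\phi$ on $Y$ let $\phi^H(gH)=\int_{H/\Gamma_H}\phi(gh\Gamma)\,d(h\Gamma_H)$.

\begin{prop}\label{average}
Let $p>p_H(\Gamma)$. Then $\|\phi^H\|_p\leq C\|\phi\|_{k+l}$ for all $K$-invariant smooth vectors
$\phi\in L^2(Y)$ with integral zero.
\end{prop}

\begin{proof}
We have $\phi^H=m_{\phi,\eta}$, where $\eta$ is integration over $H/\Gamma_H$. As this cycle is
compact, $\|\eta\|_{-k}<\infty$ by the local Sobolev lemma. Decompose
$L^2(Y)=\int^\oplus\Hc_x\,d\mu(x)$ into irreducible representations. Smooth vectors and distribution
vectors decompose accordingly (see \cite{P}), so that $\phi^H=\int m_{\phi_x,\eta_x}\,d\mu(x)$ with
$$\int\|\phi_x\|_{k+l}^2\,d\mu(x)=\|\phi\|^2_{k+l}\,,\qquad\int\|\eta_x\|_{-k}^2\,d\mu(x)<\infty\,.$$
For almost all $x$ the functional $\eta_x$ is $H$-fixed, and the vector $\phi_x$ is $K$-fixed and
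vanishes if $\Hc_x$ is trivial. Thus $m_{\phi_x,\eta_x}\in L^{p'}(Z)$ for a fixed $p'$ between
$p_H(\Gamma)$ and $p$. Theorem \ref{thm main}, and Lemma \ref{bounded} applied to the derivatives of
$\phi_x$, give
$$\|m_{\phi_x,\eta_x}\|_p\leq C\|m_{\phi_x,\eta_x}\|_{\infty;l}\leq C\|\eta_x\|_{-k}\|\phi_x\|_{k+l}\,.$$
The assertion follows from the inequalities of Minkowski and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm count}]
We use the smoothing argument of \cite{KSS2}. The function $F_R$ is $K$-invariant with integral $1$.
By duality and unfolding it therefore suffices to estimate
$$\int_YF_R\,\phi=\frac1{|B_R|}\int_{B_R}\phi^H$$
for $K$-invariant $\phi$ with $|\phi|\leq2$ and integral zero. For $0<\e\leq1$ choose a left
$K$-invariant function $\psi_\e\geq0$ on $G$ with integral $1$, supported in $\{\|g\|<\e\}$, whose
derivatives of order $i$ have $L^1$-norm $O(\e^{-i})$. The left $K$-average of a rescaled bump function
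will do. Put $\phi_\e=\psi_\e*\phi$.

By (\ref{balls}), the symmetric difference of $g^{-1}B_R$ and $B_R$ has volume at most $C\e|B_R|$ when
$\|g\|<\e$. Hence the means of $\phi^H$ and $\phi_\e^H$ over $B_R$ differ by at most $C\e$. By
H\"older's inequality and Proposition \ref{average}, the mean of $\phi_\e^H$ has modulus at most
$$|B_R|^{-1/p}\|\phi_\e^H\|_p\leq C\,|B_R|^{-1/p}\e^{-k-l}\,.$$
Thus $\err(R,\Gamma)\leq C(\e+|B_R|^{-1/p}\e^{-k-l})$. If $|B_R|\geq1$ we take
$\e=|B_R|^{-\frac1{(k+l+1)p}}$. Otherwise the trivial bound $\err(R,\Gamma)\leq2$ suffices.
\end{proof}

\begin{rmk}
Theorem \ref{thm main} entered only through Hypothesis B, so $l$ can be any order for which that
hypothesis holds. In \cite{KSS3}, Thm.~5.6, the place of $k+l+1$ is taken by a number which exceeds
$\dim G+2l+1$ when $Z$ is non-compact. For the same $l$, the exponent above is therefore the better one.
\end{rmk}

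\end{document}
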